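\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\To}{\Rightarrow}
\newcommand{\Fat}{\mathrm{F_{at}}}
\newcommand{\Fone}{\mathrm{F}_1}
\newcommand{\FW}{\mathrm{F}_W}
\newcommand{\FO}{\mathrm{F}_\Omega}
\newcommand{\STLC}{\mathrm{ST\lambda C}}
\newcommand{\NEXP}{\mathsf{NEXPTIME}}
\newcommand{\tO}{\mathsf{O}}
\newcommand{\tI}{\mathsf{I}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}

\title{How Hard is (Atomic) Polymorphism?}
\author{Claude}
\date{Autonomous unpublished manuscript}

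\begin{document}
\maketitle

\begin{abstract}
Pistone and Tranchini proved that type-checking is decidable in Curry-style atomic System F, where quantifiers are instantiated only with type variables. We determine the complexity of this problem: it is $\NEXP$-complete, already for closed terms and one fixed quantifier-free type. We then show that atomic System F is the only decidable fragment of System $\Fone$ defined by a restriction on witnesses: admitting any further quantifier-free witness, even $X\To X$, makes type-checking undecidable. By contrast, the problem stays in $\NEXP$ when closed witnesses such as $\mathsf{Bool}$ and $\mathsf{Nat}$ are admitted, although self-application then becomes typable.
\end{abstract}

\section{Introduction}

A type-checker for Curry-style System F has to guess where quantifiers are introduced and eliminated, and which types, the \emph{witnesses}, instantiate them. Wells showed that no algorithm can do this \cite{Wells}. In ML the places of the quantifiers are dictated by the syntax, and typing is $\mathsf{EXPTIME}$-complete \cite{Mairson,KTU94}. Another way to restrict the search is to leave quantifiers unconstrained and to limit the witnesses. For instance, the first level $\Fone$ of Leivant's hierarchy \cite{Leivant} admits only quantifier-free ones.

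\subparagraph*{Atomic Polymorphism}
The strongest restriction of this kind is System $\Fat$ of Ferreira and Ferreira \cite{FF}, whose witnesses are type variables. Protin and Ferreira observed that, when the context may be chosen freely, a term is typable in $\Fat$ exactly when it is typable in the simply typed $\lambda$-calculus $\STLC$ \cite{PF}. The problem is less simple when the context is given. Pistone and Tranchini \cite{PT} proved that it is decidable, by a variant of acyclic second-order unification. They also asked where, between $\STLC$ and System F, undecidability begins. To our knowledge, neither the complexity of their problem nor the status of the fragments just above $\Fat$ has been determined.

\paragraph*{Contributions}
For a set $W$ of types, let $\FW$ be Curry-style System F with witnesses in $W$. We study the following problems:
\begin{center}
\begin{tabular}{ll}
Type-checking (TC): & decide from $\Gamma,t,A$ whether $\Gamma\vdash t:A$;\\
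Typability (T): & decide from $\Gamma,t$ whether $\Gamma\vdash t:A$ for some $A$.
\end{tabular}
\end{center}
Our results, summarized in Fig.~\ref{fig:table}, are the following.
\begin{enumerate}
\item In $\Fat$, both problems are $\NEXP$-complete. If a simple typing of the term is supplied in full, (TC) is $\mathsf{NP}$-complete (Theorem~\ref{thm:main}).
\item If $W$ consists of quantifier-free types, then (TC) and (T) are decidable in $\FW$ if and only if $\FW=\Fat$ (Theorem~\ref{thm:max}). This answers the question of \cite{PT} for all witness restrictions of $\Fone$.
\item The hypothesis on $W$ in the previous item cannot be dropped. Both problems stay in $\NEXP$ if we add to the variables finitely many closed types, none of which occurs inside another (Theorem~\ref{thm:closed}).
\end{enumerate}

\begin{figure}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
System & Witnesses & (TC), (T)\\
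\hline\hline
$\Fat$ & variables & decidable \cite{PT}; \textbf{NEXPTIME-complete}\\
\hline
$\FW$ & variables and closed types, none inside another & \textbf{in NEXPTIME}\\
\hline
$\FW$ & quantifier-free, not all of them variables & \textbf{undecidable}\\
\hline
F & all types & undecidable \cite{Wells}\\
\hline
\end{tabular}
\caption{Restrictions on witnesses. The entries in bold are proved below.}
\label{fig:table}
\end{figure}

\paragraph*{Plan of the paper}
Section~\ref{sec:pre} introduces the systems, and a construction that forces two types to be substitution instances of one unknown type. Both of our reductions rest on it.

\subparagraph*{Complexity}
In Section~\ref{sec:upper} we show that a derivation in $\Fat$ can be cut down to the size of the principal simple typing, which is at most exponential. Section~\ref{sec:lower} gives the matching lower bound. Its source is a choice that does not arise in ML: a variable occurring in the argument type of a function can be quantified inside that type or outside it. A short term can demand exponentially many such choices, all independent.

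\subparagraph*{The Boundary of Decidability}
In Section~\ref{sec:undec} we show that one compound witness is enough to simulate recursion over lists of unknown length, and hence a machine with a counter and a stack. Section~\ref{sec:closed} treats closed witnesses by a reduction to $\Fat$.

\section{Witness Sets and System $\Fat$}\label{sec:pre}

Types are given by $A,B::=X\mid A\To B\mid\forall X.A$, up to renaming of bound variables. Terms are pure $\lambda$-terms. The typing rules are the usual ones for variables, abstraction and application, together with
\[
\frac{\Gamma\vdash t:A\qquad X\notin\mathrm{FV}(\Gamma)}{\Gamma\vdash t:\forall X.A}\ \forall\mathrm I
\qquad\qquad
\frac{\Gamma\vdash t:\forall X.A}{\Gamma\vdash t:A[C/X]}\ \forall\mathrm E .
\]

\begin{definition}
A \emph{witness set} is a set $W$ of types that contains all variables and is closed under substitution of variables for free variables. System $\FW$ is obtained by requiring $C\in W$ in $\forall$E. Taking for $W$ the variables gives $\Fat$, and taking the quantifier-free types gives $\Fone$.
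\end{definition}

We also need an auxiliary system $\FO$. It is $\Fone$ with a type constant $\Omega$, in which types are identified modulo $\Omega=\Omega\To\Omega$. Rewriting $\Omega\To\Omega$ to $\Omega$ yields unique normal forms, and affects neither free variables nor leading quantifiers. In particular, a type of $\FO$ is an arrow $A\To B$ for at most one pair $A,B$.

A \emph{body} is a type that does not begin with $\forall$. For a body $R$, we write $A\preceq R$ if $A=\forall\vec X.R'$, with $R'$ a body, and $R=R'[\vec C/\vec X]$ for some witnesses $\vec C$. The following facts are standard for System F \cite{Barendregt}. Their proof is recalled in App.~\ref{app:basic}.

\begin{lemma}\label{lem:basic}
The following hold in each of $\Fat$, $\Fone$ and $\FO$.
\begin{enumerate}
\item Derivability is preserved by adding assumptions, by deleting unused ones, by substituting witnesses for free type variables, and by substituting a term of type $A$ for a variable of type $A$.
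\item If $\vec X$ are not free in $\Gamma$, then $\Gamma\vdash t:\forall\vec X.R$ iff $\Gamma\vdash t:R$. For a body $R$:
\begin{itemize}
\item $\Gamma\vdash x:R$ iff $\Gamma(x)\preceq R$;
\item $\Gamma\vdash\lambda x.t:R$ iff $R=A\To B$ and $\Gamma,x:A\vdash t:B$, for some $A,B$;
\item $\Gamma\vdash tu:R$ iff $\Gamma\vdash t:A\To B$, $\Gamma\vdash u:A$ and $B\preceq R$, for some $A,B$.
\end{itemize}
\item Types are preserved by $\beta$-reduction.
\end{enumerate}
Adding assumptions preserves derivability in every $\FW$.
\end{lemma}

The \emph{shape} of a type is the simple type defined by $|X|=o$, $|A\To B|=|A|\To|B|$ and $|\forall X.A|=|A|$. Atomic instantiation does not change shapes. Hence $\Gamma\vdash t:A$ in $\Fat$ implies $|\Gamma|\vdash t:|A|$ in $\STLC$ \cite{PF,PT}.

\subparagraph*{Linking Two Types}
Fix a type variable $\tO$ and a term variable $\star$. The contexts used in our reductions contain $\star:\tO$. With $w$ fresh, put
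\[
t\,;u=(\lambda w.u)\,t,\qquad\qquad \all(t_1,\dots,t_k)=t_1\,;(\cdots;(t_k\,;\star)\cdots).
\]
If $t$ is typable, then $t\,;u$ has all the types of $u$. Write $t\rhd u$ if $u$ is reached from $t$ by $\beta$-reductions and by passing from applications to their function or argument. By Lemma~\ref{lem:basic}, if $t$ is typable and $t\rhd u$, then $u$ is typable in the same context. Note that $t\,;u\rhd t$ and $\all(t_1,\dots,t_k)\rhd t_i$.

Let $G=\lambda xk.kx$. For terms $u_1,\dots,u_m,t$, which may contain the variables $x_1,\dots,x_m$, we define
\begin{align*}
\link(\vec x,\vec u,t)&=\mathtt D_1[\cdots\mathtt D_m[\,\all(g_1u_1,\dots,g_mu_m,t)\,]\cdots],\\
\mathtt D_j[\ ]&=\big(\lambda g_j.\,\all(\lambda x'_j.\,g_j\,x'_j\,(\lambda x_j.[\ ]))\big)\,G,
\end{align*}
where the $g_j$ and $x'_j$ are fresh. The two occurrences of $g_j$ tie the type of $x_j$ to that of $u_j$.

\begin{lemma}\label{lem:link}
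Let $\Gamma$ contain $\star:\tO$, and consider the following condition.
\begin{quote}
$(*)$ There are types $S_j$ and substitutions $\sigma_j,\sigma'_j$ of witnesses for type variables such that, in the context $\Gamma,x_1:S_1\sigma_1,\dots,x_m:S_m\sigma_m$, the term $t$ is typable and each $u_j$ has type $S_j\sigma'_j$.
\end{quote}
In every $\FW$, $(*)$ implies $\Gamma\vdash\link(\vec x,\vec u,t):\tO$. In $\Fat$ and in $\Fone$, if $\link(\vec x,\vec u,t)$ is typable in $\Gamma$, then $(*)$ holds.
\end{lemma}
\begin{proof}
Assume $(*)$. We may suppose that the free variables $\vec Z$ of $S_j$ are fresh. Give $G$ and $g_j$ the type $\forall\vec Z.\,S_j\To(S_j\To\tO)\To\tO$, and give $x'_j$ the type $S_j\sigma_j$. Instantiate $g_j$ by $\sigma_j$ in $\mathtt D_j$, and by $\sigma'_j$ in $g_ju_j$. This yields the type $\tO$.

Conversely, let $\mathtt D_j[s]$ be typable in $\Delta$. Then $g_jx'_j(\lambda x_j.s)$ is typable in an extension $\Delta'$ of $\Delta$ by $g_j$ and $x'_j$, in which the type of $g_j$ is a type of $G$. This type has the form $\forall\vec Z.\,S_j\To K$, and it is used at some instance $S_j\sigma_j\To K\sigma_j$. The term $G$ has this instance too. So $G\,x_j\,(\lambda x_j.s)$ is typable in $\Delta',x_j:S_j\sigma_j$, and so is its reduct $s$. Doing this for $j=1,\dots,m$, we obtain a context in which $t$ and all the $g_ju_j$ are typable. Hence $u_j$ has a type $S_j\sigma'_j$. It remains to delete the unused assumptions on the $g_j$ and $x'_j$.
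\end{proof}

\section{Type-Checking is in $\NEXP$}\label{sec:upper}

Fix an instance $(\Gamma,t,A)$ of size $n$, in which all bound term variables are distinct and $\Gamma$ declares the free ones. As in \cite{PT}, we begin with first-order unification. Take an unknown $a_x$ for each term variable and an unknown $a_u$ for each subterm occurrence $u$. The \emph{shape equations} are $a_t=|A|$, $a_x=|\Gamma(x)|$ for $x$ in $\Gamma$, $a_u=a_x$ for each occurrence $u$ of $x$, and
\[
a_{\lambda x.v}=a_x\To a_v,\qquad\qquad a_v=a_w\To a_{vw}.
\]
If they have no solution, the instance is negative. Otherwise let $\mu$ be a most general unifier, and let $N$ be $n$ plus the total size of the trees $\mu(a)$. Since $\mu$ is represented by an acyclic graph of size $O(n)$, we have $N\le 2^{O(n)}$.

\begin{proposition}\label{prop:upper}
In $\Fat$, (TC) and (T) can be decided nondeterministically in time polynomial in $N$.
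\end{proposition}
\begin{proof}
An \emph{annotation} consists of a type $T_x$ for each term variable, a type $T_u=\forall\vec X_u.R_u$ with body $R_u$ for each subterm occurrence, and a type $B_u$ for each application. We require that $T_t=A$, that $T_x=\Gamma(x)$ for $x$ in $\Gamma$, that $\vec X_u$ are not free in $T_x$ for any $x$ in scope at $u$, and that
\begin{itemize}
\item $T_x\preceq R_u$ if $u=x$;
\item $R_u=T_x\To T_v$ if $u=\lambda x.v$;
\item $T_v=T_w\To B_u$ and $B_u\preceq R_u$ if $u=vw$.
\end{itemize}
By Lemma~\ref{lem:basic}, $\Gamma\vdash t:A$ holds iff an annotation exists. The conditions can be checked in polynomial time. So it suffices to shrink any annotation to a size polynomial in $N$.

The shapes of an annotation solve the shape equations, so they are instances of the trees $\mu(a)$. Fix a fresh variable $Z$. If $|T|$ is an instance of a tree $p$, define $T{\downarrow}p$ to be $Z$ when $p$ is an unknown and $T$ when $p=o$, and put
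\[
(\forall\vec X.\,T_1\To T_2){\downarrow}(p_1\To p_2)=\forall\vec X.\,(T_1{\downarrow}p_1)\To(T_2{\downarrow}p_2).
\]
This operation commutes with substitutions of variables that fix $Z$, and it introduces no free variable except $Z$. Apply it to $T_x$ with $p=\mu(a_x)$, and to $T_u,R_u,B_u$ with $p=\mu(a_u)$. The input types are unchanged, because their trees contain no unknown. As $\mu$ solves the shape equations, we obtain an annotation. Its types have at most $N$ leaves.

Next, in every maximal block of quantifiers that contains more than $n$ vacuous ones, delete all the vacuous ones. This operation also leaves the input types unchanged. It preserves free variables and commutes with $\To$ and with substitutions of variables. Hence it preserves $\preceq$, and the result is again an annotation. Every block now has at most $n+N$ quantifiers, which gives the required bound.

For (T), omit $a_t=|A|$ and $T_t=A$.
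\end{proof}

\section{Type-Checking is $\NEXP$-hard}\label{sec:lower}

Suppose that the identity has type $S\sigma'$ and that a variable $x$ has type $S\sigma$. We may take $S=\forall Y.Y\To Y$, and then $x$ is a polymorphic identity. We may also take $S=Z\To Z'$, and then $x$ can have any type $P\To Q$, but it has the same one at all its occurrences. We will see that these are essentially the only options. We first turn this alternative into a combinatorial problem, and then replicate it exponentially many times. Throughout this section we work in $\Fat$, and $\tI$ is a type variable distinct from $\tO$.

\subparagraph*{Cells and Tests}
A \emph{dependency quantified Boolean formula} has the form
\[
\Phi=\forall\xi_1\dots\xi_n\ \exists\eta_1(D_1)\dots\eta_m(D_m).\ \varphi,\qquad D_j\subseteq\{1,\dots,n\}.
\]
It is true if there are functions $\eta_j:\{0,1\}^{D_j}\to\{0,1\}$ that make $\varphi$ true under every assignment $\alpha\in\{0,1\}^n$ to the $\xi_i$. Deciding truth is $\NEXP$-complete \cite{PRA}. We may assume that $\varphi$ is a conjunction of clauses with three literals, by naming its subformulas with new existential variables that depend on all the $\xi_i$.

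A \emph{cell} is a partial function on type variables that is either the identity or a function $P\mapsto Q$ defined at exactly one point. We consider \emph{symbols} $f$, each with a dependency set $D_f\subseteq\{1,\dots,n\}$. An \emph{expression} is a word $f_1\cdots f_k\,c$, with $k\geq0$ and $c\in\{\tO,\tI,\xi_1,\dots,\xi_n\}$. An \emph{interpretation} chooses a cell $f_\beta$ for each symbol $f$ and each $\beta\in\{0,1\}^{D_f}$.

The \emph{value} of an expression at $\alpha$, which may be undefined, is computed by reading $f$ as $f_{\alpha|D_f}$, and $\xi_i$ as $\tO$ or $\tI$ according as $\alpha_i$ is $0$ or $1$. An interpretation \emph{passes} a set of expressions, called \emph{tests}, if each of them has value $\tO$ at every $\alpha$.

\begin{lemma}\label{lem:tests}
From $\Phi$ one can compute in polynomial time a set $\mathcal T$ of tests that is passed by some interpretation iff $\Phi$ is true. Each symbol $f$ either has $D_f=\{1,\dots,n\}$ or occurs only directly in front of $\tO$.
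\end{lemma}
\begin{proof}
New symbols have the full dependency set unless stated otherwise. A \emph{register} is an expression $f\tO$ with $f$ new. Its value can be any function of $\alpha|D_f$.

Let $a\doteq a'$ stand for the two tests $ka$ and $ka'$, with $k$ new. Cells are injective, so these tests can be passed at $\alpha$ exactly when $a$ and $a'$ are defined and equal there. With $f$ new, let $\Sw(a,b;a',b')$ stand for
\[
fa\doteq a',\qquad fb'\doteq b .
\]
If $f$ is the identity, this says that $a'=a$ and $b'=b$. If $f$ is defined at one point, it forces $b'=a$ and $a'=b$, and in that situation the cell $a\mapsto b$ does satisfy it. So $\Sw(a,b;a',b')$ can be passed at $\alpha$ exactly when the four expressions are defined and $(a',b')$ is $(a,b)$ or $(b,a)$.

Represent $\xi_i$ by itself, $\eta_j$ by a register with dependency set $D_j$, and each negative literal by a further register. For every variable $\zeta$ of $\varphi$, put $\Sw(\tO,\tI;\zeta,\neg\zeta)$ in $\mathcal T$. This says that the two literals take the values $\tO$ and $\tI$ in some order. For every clause $l_1\vee l_2\vee l_3$, take new registers $a,a',a''$ and add
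\[
\Sw(l_1,l_2;a,a'),\qquad \Sw(a,l_3;\tI,a'').
\]
These can be passed at $\alpha$ iff one of $l_1,l_2,l_3$ has value $\tI$. Reading $\tI$ as true gives the lemma.
\end{proof}

\subparagraph*{Arrays}
Put $\langle a_0,a_1\rangle=\lambda k.k\,a_0a_1$ and $A_0\times A_1=(A_0\To A_1\To\tO)\To\tO$. For types $C_\beta$ indexed by $\beta\in\{0,1\}^d$, let $\prod_\beta C_\beta$ be $C_\varepsilon$ if $d=0$, and $(\prod_\beta C_{0\beta})\times(\prod_\beta C_{1\beta})$ otherwise. We identify $\{0,1\}^D$ with $\{0,1\}^{|D|}$ by listing $D$ in increasing order.

An \emph{array} of depth $0$ is any term, which is its only entry. An array of depth $d+1$ is a term $\langle a_0,a_1\rangle$ or $\lambda k.(k\,a_0a_1)\,;e$, where $a_0,a_1$ are arrays of depth $d$ and $k$ is not free in $a_0,a_1,e$. Its entry at $i\beta$ is the entry of $a_i$ at $\beta$. For either form of an array $a$ we have $aK\rhd K\,a_0a_1$ for all terms $K$.

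Define terms of size $O(d)$ by
\[
J_0=\big(\lambda y.\,(y\,\star)\,;y\big)(\lambda z.z),\qquad\qquad J_{d+1}=(\lambda y.\langle y,y\rangle)\,J_d .
\]
The term $J_0$ reduces to $\lambda z.z$, and the application $y\,\star$ forces all its types to have shape $o\To o$. The term $J_d$ reduces to the array $E_d$ given by $E_0=J_0$ and $E_{d+1}=\langle E_d,E_d\rangle$.

The second part of the next lemma is the main step. It holds wherever the quantifiers of $S$ are placed.

\begin{lemma}\label{lem:array}
\begin{enumerate}
\item For all variables $V_\beta$, we have $\star:\tO\vdash J_d:\prod_\beta(V_\beta\To V_\beta)$.
\item Let $\sigma,\sigma'$ be substitutions of variables, and suppose that $\star:\tO\vdash J_d:S\sigma'$. Then there is an array $a$ of depth $d$, with entries $\lambda z.\mathsf f_\beta z$ for distinct term variables $\mathsf f_\beta$, such that
\[
\mathsf b:\forall X.X,\ (\mathsf f_\beta:F_\beta)_\beta\ \vdash\ a:S\sigma ,
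\]
where each $F_\beta$ is either $\forall X.X\To X$ or $P\To Q$ with $P,Q$ variables.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $d=0$, give $y$ the type $\forall X.X\To X$. For $d+1$, type $J_d$ with distinct fresh variables, generalize them, and instantiate $y$ twice.

(2) Let $\mathcal P$ consist of $\tO$ and the free variables of $S\sigma$ and $S\sigma'$. Let $\pi$ send the members of $\mathcal P$ to $\tO$ and fix all other variables. Then $S\sigma\pi=S\sigma'\pi$, so $\star:\tO\vdash E_d:S\sigma\pi$. We prove the following by induction on $d$: for every type $A$ with $\star:\tO\vdash E_d:A\pi$, there is an array $a:A$ as in the statement, with all the variables $P,Q$ in $\mathcal P$.

Bound type variables are always chosen fresh, and in particular outside $\mathcal P$. The free variables of the context to be built lie in $\mathcal P$, so leading quantifiers of $A$ can be removed and restored afterwards. Thus we may assume that $A$ is a body.

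Let $d=0$. Then $A=(\forall\vec U.P)\To(\forall\vec V.Q)$ with $P,Q$ variables, and $\lambda z.z$ has type $A\pi$. Hence $P$ is among $\vec U$, or $P\pi=Q\pi$. If $P$ is among $\vec U$ or $P=Q$, take $F=\forall X.X\To X$. Otherwise $P,Q\in\mathcal P$, and we take $F=P\To Q$. In both cases $\mathsf f:F,\,z:\forall\vec U.P\vdash\mathsf fz:Q$, and so $\lambda z.\mathsf fz$ has type $A$.

Let $d>0$. Then $A=A_1\To A_2$, and $k\,E_{d-1}E_{d-1}$ is typable with $k:A_1\pi$. Substituting variables creates no arrows. Therefore
\[
A_1=\forall\vec U.\,C_0\To\forall\vec U'.\,C_1\To C_2 ,
\]
and for some substitution $\tau$ of variables for $\vec U,\vec U'$ we have $\star:\tO\vdash E_{d-1}:C_i\pi\tau$ for $i=0,1$. Apply $\pi$ to these judgements. Since $C_i\pi\tau\pi=C_i\tau\pi$, the induction hypothesis gives arrays $a_i:C_i\tau$, which we take with disjoint sets of variables $\mathsf f_\beta$. Then $k\,a_0a_1$ is typable with $k:A_1$. Every type has an inhabitant of the form $\lambda\vec z.\mathsf b$. If $e$ is such an inhabitant of $A_2$, then $\lambda k.(k\,a_0a_1)\,;e$ has type $A$.
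\end{proof}

\subparagraph*{The Reduction}
Let $\Gamma_0=\{\mathsf s:\tO\To\tO,\ \star:\tO,\ \mathsf i:\tI\}$, and let $\mathcal T$ be as in Lemma~\ref{lem:tests}. Number from $1$ to $r$ the \emph{occurrences} in $\mathcal T$ of symbols and of the $\xi_i$. Put $K_j=D_f$ if the $j$-th is an occurrence of $f$, and $K_j=\{i\}$ if it is an occurrence of $\xi_i$.

Turn each test into a term by replacing the $j$-th occurrence with a variable $h_j$, $\tO$ with $\star$ and $\tI$ with $\mathsf i$, and by nesting applications to the right. If $t_1,\dots,t_p$ are the resulting terms, let $M=\all(\mathsf s\,t_1,\dots,\mathsf s\,t_p)$. The following terms run through all assignments:
\begin{align*}
L_n&=\lambda\vec h.\,M,\\
L_{i-1}&=\Big(\lambda\ell.\lambda\vec h.\ h_{j_1}\big(\lambda h^0_{j_1}h^1_{j_1}.\cdots h_{j_k}(\lambda h^0_{j_k}h^1_{j_k}.\ \all(\ell\,\vec h^0,\ell\,\vec h^1))\cdots\big)\Big)\,L_i .
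\end{align*}
Here $j_1,\dots,j_k$ are the indices $j$ with $i\in K_j$. For the other indices, $h^0_j$ and $h^1_j$ both stand for $h_j$. Finally, take a variable $x_f$ for each symbol and put
\[
t_\Phi=\link\big((x_f)_f,\ (J_{|D_f|})_f,\ L_0\,a_1\cdots a_r\big),
\]
where $a_j=x_f$ for an occurrence of $f$, and $a_j=\langle\star,\mathsf i\rangle$ for an occurrence of some $\xi_i$. This term is computable from $\Phi$ in polynomial time.

\begin{lemma}\label{lem:sound}
If $t_\Phi$ is typable in $\Gamma_0$, then $\Phi$ is true.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:link}, $L_0\vec a$ is typable with $x_f:S_f\sigma_f$, where $\star:\tO\vdash J_{|D_f|}:S_f\sigma'_f$. Substitute for each $x_f$ the array of Lemma~\ref{lem:array}(2), using disjoint sets of variables $\mathsf f_\beta$. The result is typable. Interpret $f_\beta$ as the identity if $\mathsf f_\beta$ has type $\forall X.X\To X$, and as $P\mapsto Q$ if it has type $P\To Q$.

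Fix $\alpha$. For arrays $\vec c$ of depths $|K_j\cap\{i,\dots,n\}|$ we have $L_{i-1}\vec c\rhd L_i\vec c\,'$. Here $c'_j$ is the half of $c_j$ selected by $\alpha_i$ if $i\in K_j$, and $c'_j=c_j$ otherwise. After $n$ such steps we reach $M$, with each $h_j$ replaced by the entry at $\alpha|K_j$ of its array. Hence, for each test, the term
\[
\mathsf s\,(\mathsf f_1(\cdots(\mathsf f_k\,c)\cdots))
\]
is typable. In it, $\mathsf f_1,\dots,\mathsf f_k$ are the variables of the cells read at $\alpha$, and $c\in\{\star,\mathsf i\}$ corresponds to the last letter of the test.

By induction on $k$ and Lemma~\ref{lem:basic}(2), if $\mathsf f_1(\cdots(\mathsf f_kc)\cdots)$ has a body $R$ as a type, then the value of the expression is defined and equals $R$. The application of $\mathsf s$ forces $R=\tO$. So the interpretation passes $\mathcal T$.
\end{proof}

\begin{lemma}\label{lem:complete}
If $\Phi$ is true, then $\Gamma_0\vdash t_\Phi:\tO$.
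\end{lemma}
\begin{proof}
A \emph{labelling of level $i$} assigns a type $C_{j,\beta}$ to each $j$ and each $\beta\in\{0,1\}^{K_j\cap\{i+1,\dots,n\}}$. This type has the form $P\To Q$ if $j$ is an occurrence of a symbol, and the form $P$ otherwise, with $P,Q$ variables. The labelling is \emph{good} if, for every $\alpha\in\{0,1\}^{\{i+1,\dots,n\}}$, all the terms $\mathsf s\,t_1,\dots,\mathsf s\,t_p$ are simply typed under $\Gamma_0$ and $h_j:C_{j,\alpha|K_j}$.

Goodness is a conjunction of equations between the variables of the labelling and $\tO,\tI$. So, if level $i$ has a good labelling, it has a most general one. Every good labelling arises from it by substituting variables for its variables other than $\tO,\tI$.

We claim that, for every good labelling of level $i$,
\[
\Gamma_0\vdash L_i:\ \textstyle\prod_\beta C_{1,\beta}\To\cdots\To\prod_\beta C_{r,\beta}\To\tO .
\]
This is clear for $i=n$. Given a good labelling of level $i-1$, fixing the $i$-th bit to $0$ or to $1$ yields two good labellings of level $i$. Apply the induction hypothesis to the most general good labelling of level $i$, generalize its variables other than $\tO,\tI$, and give $\ell$ the resulting type. Its two instances type $\ell\,\vec h^0$ and $\ell\,\vec h^1$. This proves the claim.

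Now fix an interpretation that passes $\mathcal T$. For an occurrence $j$ of a symbol, let $C_{j,\beta}=P\To Q$, where $P$ is the value that this occurrence receives and $Q$ the value that it returns, at any $\alpha$ extending $\beta$. By the last part of Lemma~\ref{lem:tests}, these values do not depend on the choice of $\alpha$. For an occurrence of $\xi_i$, let $C_{j,0}=\tO$ and $C_{j,1}=\tI$. This is a good labelling of level $0$.

With distinct fresh variables, let $S_f=\forall\vec Y.\prod_\beta H_\beta$, where $H_\beta=Y_\beta\To Y_\beta$ if $f_\beta$ is the identity, and $H_\beta=Z_\beta\To Z'_\beta$ otherwise. Let $\sigma'_f$ send all $Z_\beta,Z'_\beta$ to $\tO$. Then $J_{|D_f|}$ has type $S_f\sigma'_f$, by Lemma~\ref{lem:array}(1). Let $\sigma_f$ send $Z_\beta,Z'_\beta$ to $P,Q$ when $f_\beta$ is $P\mapsto Q$. Then $S_f\sigma_f\preceq\prod_\beta C_{j,\beta}$ for each occurrence $j$ of $f$. Hence $L_0\vec a$ is typable with $x_f:S_f\sigma_f$, and Lemma~\ref{lem:link} applies.
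\end{proof}

\begin{theorem}\label{thm:main}
In Curry-style $\Fat$, (TC) and (T) are $\NEXP$-complete under polynomial-time reductions. (TC) is $\NEXP$-hard already for the empty context and the fixed type
\[
(\tO\To\tO)\To\tO\To\tI\To\tO .
\]
If the input includes a derivation of $|\Gamma|\vdash t:|A|$ in $\STLC$ with all types written out, then (TC) is $\mathsf{NP}$-complete.
\end{theorem}
\begin{proof}
The upper bounds follow from Proposition~\ref{prop:upper}. In the last case, the given derivation solves the shape equations, so $N$ is polynomial in the input.

$\NEXP$-hardness follows from Lemmas~\ref{lem:sound} and~\ref{lem:complete}, abstracting $\mathsf s,\star,\mathsf i$ to obtain a closed term. For $\mathsf{NP}$-hardness take $n=0$, so that $\Phi$ is an instance of 3-SAT. All arrays then have depth $0$. Giving every $x_f$ and $h_j$ the type $o\To o$ yields a simple typing of $t_\Phi$ of polynomial size, whether or not $\Phi$ is true.
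\end{proof}

\begin{remark}
It is remarked in \cite{PT} that failure of type-checking is a $\mathsf{coNP}$ property in terms of the number of type symbols. Theorem~\ref{thm:main} gives such a bound when one counts the symbols of a fully written simple typing. No such bound holds in terms of the length of $(\Gamma,t,A)$, since $\mathsf{NP}\neq\NEXP$.
\end{remark}

\section{All Other Fragments of $\Fone$ are Undecidable}\label{sec:undec}

In $\link(\vec x,\vec u,t)$ the terms $\vec u$ may mention $\vec x$, so the construction resembles a recursive definition. It is only an approximate one, because the types $S_j\sigma_j$ and $S_j\sigma'_j$ can differ. We use this in two ways. With a compound witness, the difference can absorb a change in the length of a list. On the other hand, if all witnesses are quantifier-free, the difference vanishes in $\FO$, where the recursion can be unfolded.

\subparagraph*{Machines}
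A \emph{machine} has a finite set of states, a finite stack alphabet, an initial state $q_0$, and two halting states $\acc$ and $\rej$. A configuration $(q,i,s)$ consists of a state, a counter $i\in\mathbb N$ and a stack $s$. Each non-halting state $q$ carries one of four instructions:
\[
\begin{array}{ll}
\mathsf{inc}(p): & (q,i,s)\to(p,i+1,s);\\
\mathsf{dec}(p,p'): & (q,i+1,s)\to(p,i,s)\quad\text{and}\quad(q,0,s)\to(p',0,s);\\
\mathsf{push}(a,p): & (q,i,s)\to(p,i,as);\\
\mathsf{pop}: & (q,i,as)\to(\delta(q,a),i,s),\quad\text{for a given function }\delta .
\end{array}
\]
The machine \emph{accepts} or \emph{rejects} if its run from $(q_0,0,\varepsilon)$ reaches $\acc$ or $\rej$, respectively. It is \emph{backward finite} if every configuration is reachable from only finitely many configurations. The following variant of Minsky's theorem is proved in App.~\ref{app:machines}.

\begin{lemma}\label{lem:machines}
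No algorithm answers ``yes'' on all backward finite machines that accept and ``no'' on all backward finite machines that reject.
\end{lemma}

\subparagraph*{The Reduction}
Let $W$ be a witness set of quantifier-free types, not all of them variables. By closure under substitution of variables, $W$ contains a type
\[
B=A_1\To\cdots\To A_m\To\tO,\qquad m\geq1,
\]
whose only variable is $\tO$. For a variable $Y$, we write $\vec A(Y)\To C$ for $A_1[Y/\tO]\To\cdots\To A_m[Y/\tO]\To C$. Thus $B=\vec A(\tO)\To\tO$. Let
\[
\Gamma_B=\{\star:\tO,\quad\mathsf b:\forall X.X,\quad\mathsf r:B,\quad\mathsf c:(\forall V.\vec A(V)\To\tO)\To\tO\}.
\]
Let $d_j=\lambda\vec z.\mathsf b$, with as many abstractions as $A_j$ has arguments. Then $d_j$ has type $A_j[Y/\tO]$ for every variable $Y$. We write $\vec d=d_1\cdots d_m$. Below, $\vec z$ and $\vec v$ are also sequences of length $m$.

Let $\mathcal M$ be a machine whose $\mathsf{pop}$ states are $p_1,\dots,p_k$, and let $\vec y=y_{p_1}\cdots y_{p_k}$. For each state $q$ take a variable $x_q$, and define $u_q=\lambda\vec y.e_q$ by the following table:
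\[
\begin{array}{l|l}
q & e_q\\\hline
\mathsf{inc}(p) & x_p\,\vec y\,\vec d\\
\mathsf{dec}(p,p') & \lambda\vec z.\ (x_{p'}\,\vec y\,\vec z)\,;(x_p\,\vec y)\\
\mathsf{push}(a,p) & x_p\,(x_{\delta(p_1,a)}\,\vec y)\cdots(x_{\delta(p_k,a)}\,\vec y)\\
\mathsf{pop} & y_q\\
\rej & \lambda\vec z.\ (\mathsf r\,\vec z)\,;(x_\rej\,\vec y)\\
\acc & x_\acc\,\vec y
\end{array}
\]
The counter will be a position in a list of arguments, and the stack will be the nesting of calls. We put
\[
t_{\mathcal M}=\link\big((x_q)_q,\ (u_q)_q,\ \mathsf c\,(\lambda\vec v.\,\all(\lambda\vec y.\,x_{q_0}\,\vec y\,\vec v))\big).
\]

\begin{proposition}\label{prop:rej}
If $\mathcal M$ rejects, then $t_{\mathcal M}$ is not typable in $\Gamma_B$ in $\Fone$.
\end{proposition}
\begin{proof}
Suppose that it is, and take $S_q,\sigma_q,\sigma'_q$ as in Lemma~\ref{lem:link}. Pass to $\FO$ and substitute $\Omega$ for all free type variables in the judgements of $(*)$. A quantifier-free type built from $\Omega$ equals $\Omega$, so $S_q\sigma_q$ and $S_q\sigma'_q$ become equal. We obtain a context in which $x_q$ and $u_q$ have the same type, for each $q$, and in which $\mathsf r:\Omega$. In this context and its extensions, replacing an occurrence of $x_q$ by $u_q$ preserves typability.

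The argument of $\mathsf c$ has type $\forall V.\vec A(V)\To\Omega$. Hence $x_{q_0}\vec y\,\vec v$ is typable in an extension of the context in which $v_j:A_j[V/\tO]$, for a fresh $V$. Define sequences of terms $\vec y^{\,s}$ by $\vec y^{\,\varepsilon}=\vec y$ and $y^{as}_p=x_{\delta(p,a)}\vec y^{\,s}$. Put
\[
\ulcorner q,i,s\urcorner=x_q\ \vec y^{\,s}\ \underbrace{\vec d\cdots\vec d}_{i}\ \vec v .
\]
We have just seen that $\ulcorner q_0,0,\varepsilon\urcorner$ is typable.

Let $(q,i,s)\to(q',i',s')$, and replace the head of $\ulcorner q,i,s\urcorner$ by $u_q$. For $\mathsf{inc}$, $\mathsf{push}$, $\mathsf{pop}$, and $\mathsf{dec}$ with $i>0$, the result $\beta$-reduces to $\ulcorner q',i',s'\urcorner$. For $\mathsf{dec}$ with $i=0$, it reduces to $\ulcorner p',0,s\urcorner\,;(x_p\vec y^{\,s})$, whose typability implies that of $\ulcorner p',0,s\urcorner$. So typability propagates along the run, and some $\ulcorner\rej,i,s\urcorner$ is typable.

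Unfolding $x_\rej$ in the same way $i+1$ times shows that $\mathsf r\,\vec v$ is typable. Since $\mathsf r$ has type $\Omega=\Omega\To\Omega$, this requires $A_1[V/\tO]=\Omega$. That is impossible, because $V$ occurs in the left-hand side.
\end{proof}

\begin{proposition}\label{prop:acc}
If $\mathcal M$ is backward finite and accepts, then $\Gamma_B\vdash t_{\mathcal M}:\tO$ in $\FW$.
\end{proposition}
\begin{proof}
Let $\mathcal I$ be the set of configurations from which the last configuration of the accepting run is reachable. It is finite, it contains $(q_0,0,\varepsilon)$, and it contains no configuration with state $\rej$. By determinism, the two ends of a step are either both in $\mathcal I$ or both outside it.

Put $\rho(q,i)=\{s\mid(q,i,s)\in\mathcal I\}$. For a set of stacks $\rho$, let $a^{-1}\rho=\{s\mid as\in\rho\}$. Then $\rho(\rej,i)=\emptyset$, and
\begin{equation}\label{eq:rho}
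\begin{array}{ll}
\mathsf{inc}(p): & \rho(q,i)=\rho(p,i+1);\\
\mathsf{dec}(p,p'): & \rho(q,0)=\rho(p',0)\quad\text{and}\quad\rho(q,i+1)=\rho(p,i);\\
\mathsf{push}(a,p): & \rho(q,i)=a^{-1}\rho(p,i);\\
\mathsf{pop}: & a^{-1}\rho(q,i)=\rho(\delta(q,a),i).
\end{array}
\end{equation}
The closure of the family of all $\rho(q,i)$ under the operations $a^{-1}$ is finite. Take a fresh type variable $Y_\rho$ for each nonempty member $\rho$ of this closure, and let $\vec Y$ list these variables. Put $Y_\emptyset=\tO$. Let $\tau_a$ be the substitution $Y_\rho\mapsto Y_{a^{-1}\rho}$, which fixes $\tO$.

Choose $n$ such that $\rho(q,i)=\emptyset$ for all $q$ and all $i\geq n-1$. Define
\begin{align*}
\Lambda^j_q&=\vec A(Y_{\rho(q,0)})\To\cdots\To\vec A(Y_{\rho(q,j-1)})\To\tO,\\
T^j_q&=\forall\vec Y.\ \Lambda^n_{p_1}\To\cdots\To\Lambda^n_{p_k}\To\Lambda^j_q .
\end{align*}
Assume $x_q:T^n_q$ for all $q$, and $y_p:\Lambda^n_p$ for all $\mathsf{pop}$ states $p$. Then $x_q\vec y$ has type $\Lambda^n_q$. Using \eqref{eq:rho}, and only variables as witnesses, we type $e_q$ as follows.
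\begin{itemize}
\item For $\mathsf{inc}(p)$, applying $x_p\vec y$ to $\vec d$ removes the first block of arguments from $\Lambda^n_p$. So $e_q:\Lambda^{n-1}_q$.
\item For $\mathsf{dec}(p,p')$, give $\vec z$ the types $\vec A(Y_{\rho(q,0)})$. Then $x_{p'}\vec y\,\vec z$ is typable, and $e_q$ has type $\vec A(Y_{\rho(q,0)})\To\Lambda^n_p=\Lambda^{n+1}_q$. In the same way, $e_\rej:\Lambda^{n+1}_\rej$.
\item For $\mathsf{push}(a,p)$, instantiate the head $x_p$ by $\tau_a$. Its argument types become $\Lambda^n_{p_l}\tau_a=\Lambda^n_{\delta(p_l,a)}$, for $l=1,\dots,k$, and these are the types of its arguments. So $e_q$ has type $\Lambda^n_p\tau_a=\Lambda^n_q$.
\item For $\mathsf{pop}$ and for $\acc$, we have $e_q:\Lambda^n_q$ directly.
\end{itemize}
After abstracting $\vec y$ and generalizing $\vec Y$, we get $u_q:T^{j_q}_q$ with $j_q\in\{n-1,n,n+1\}$.

Let $j=\min(n,j_q)$, and let $S_q$ be $T^j_q$ with its last $\tO$ replaced by a fresh variable $Z$. Since $\rho(q,j)=\emptyset$, we have
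\[
S_q[\tO/Z]=T^j_q,\qquad\qquad S_q[B/Z]=T^{j+1}_q .
\]
Hence the types of $x_q$ and $u_q$ are both instances of $S_q$ by witnesses in $W$.

Finally, $\rho(q_0,0)\neq\emptyset$. If we instantiate all of $\vec Y$ by a fresh $V$ in the type of $x_{q_0}$, then $x_{q_0}\vec y\,\vec v$ is typable with $\vec v:\vec A(V)$ and suitable types for $\vec y$. So the argument of $\mathsf c$ has type $\forall V.\vec A(V)\To\tO$, and Lemma~\ref{lem:link} applies.
\end{proof}

\begin{theorem}\label{thm:max}
Let $W$ be a witness set of quantifier-free types. If $W$ contains only variables, then (TC) and (T) for $\FW$ are $\NEXP$-complete. Otherwise both are undecidable, even for a fixed context and, in the case of (TC), a fixed type.
\end{theorem}
\begin{proof}
The first case is Theorem~\ref{thm:main}. In the second, every derivation in $\FW$ is a derivation in $\Fone$. By Propositions~\ref{prop:rej} and~\ref{prop:acc}, a procedure deciding $\Gamma_B\vdash t_{\mathcal M}:\tO$, or the typability of $t_{\mathcal M}$ in $\Gamma_B$, would contradict Lemma~\ref{lem:machines}.
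\end{proof}

\section{Closed Witnesses}\label{sec:closed}

Theorem~\ref{thm:max} might suggest that any witness containing an arrow leads to undecidability. This is false. The reduction above uses the fact that one witness, $\tO$, occurs inside another, $B$. When no witness occurs inside another, closed witnesses behave like new atoms.

\begin{theorem}\label{thm:closed}
Let $\mathcal C$ be a finite set of closed types, none of which is a proper subterm of another. Let $W$ consist of $\mathcal C$ and the variables. Then (TC) and (T) for $\FW$ are in $\NEXP$.
\end{theorem}
\begin{proof}
For each $C\in\mathcal C$ take a fresh type variable $X_C$. Let $\Theta$ declare the \emph{coercions} $\mathsf{in}_C:C\To X_C$ and $\mathsf{out}_C:X_C\To C$. Let $\widehat A$ result from $A$ by replacing each subterm $C\in\mathcal C$ with $X_C$. Such subterms are never nested, so this is well defined. For $D\in W$ we have
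\begin{equation}\label{eq:hat}
\widehat{A[D/X]}=\widehat A[\widehat D/X].
\end{equation}
Indeed, a subterm of $A$ other than $X$ in which $X$ is free cannot become a member of $\mathcal C$. After the substitution, it either has a free variable or properly contains a member of $\mathcal C$.

We claim that $\Gamma\vdash t:A$ holds in $\FW$ iff $\Theta,\widehat\Gamma\vdash t':\widehat A$ holds in $\Fat$, for some $t'$ obtained by applying at most $|\mathcal C|$ coercions to each subterm occurrence of $t$.

In a derivation in $\FW$, the judgements about one subterm occurrence form a chain of quantifier rules. By cutting out loops, we may assume that no type is repeated in a chain. Apply $\widehat{\ \cdot\ }$ to the types from which each rule is built. By \eqref{eq:hat}, each rule becomes a rule of $\Fat$.

The translations of two consecutive rules agree on their common judgement, unless its type is some $C\in\mathcal C$. In that case each of them uses either $X_C$ or $C$ itself, the latter when the rule introduces or eliminates the main connective of $C$. If they differ, we insert a coercion. We treat the final judgement in the same way, so that it has type $\widehat A$. This adds at most $|\mathcal C|$ coercions to each chain.

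Conversely, take a derivation for $t'$ in the form given by Lemma~\ref{lem:basic}(2), and substitute $C$ for $X_C$ throughout. The result is a derivation in $\FW$ in which every coercion is applied at a type $C\To C$. Deleting these applications gives $\Gamma\vdash t:A$.

It now suffices to guess $t'$ and to use Proposition~\ref{prop:upper}. The same two translations show that $t$ is typable iff some $t'$ is.
\end{proof}

For example, $\mathcal C$ may consist of $\mathsf{Id}=\forall X.X\To X$, $\mathsf{Bool}=\forall X.X\To X\To X$ and $\mathsf{Nat}=\forall X.(X\To X)\To X\To X$. In this system $\lambda x.xx$ has type $\mathsf{Id}\To\mathsf{Id}$. The decidability theorem of \cite{PT} thus extends to impredicative systems whose terms need not be simply typable.

\section{Conclusion}

\subparagraph*{Related works}
The closest results are those of \cite{PT} and \cite{PF}. Both use the passage to shapes, and the idea of solving the shape equations first comes from \cite{PT}. Proposition~\ref{prop:upper} replaces the second-order unification phase of that paper with a bound on the size of derivations. The doubling of types by nested definitions, used in $J_d$ and $L_i$, is familiar from the lower bounds for ML \cite{Mairson,KTU94}. The additional ingredient here is the choice analysed in Lemma~\ref{lem:array}. It shows that $\Fat$ is harder to type-check than ML, unless $\mathsf{EXPTIME}=\NEXP$.

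System $\Fone$ is listed as undecidable in \cite{PT}, with reference to the work of Fujita and Schubert \cite{FS}. That work concerns type-free terms, which mark the places where the quantifier rules are used. Pfenning's theorem \cite{Pfenning} also concerns annotated terms. Theorem~\ref{thm:max} depends on neither. It applies to pure $\lambda$-terms and needs only one compound witness.

Wells's proof for Curry-style System F \cite{Wells} equates the argument and result types of a function by instantiating a variable with a polymorphic type. The construction $\link$ is an approximate, predicative substitute for this device. Building finite types from the configurations of a bounded machine goes back to the undecidability of semi-unification \cite{KTU93}. The terms $u_q$ are in the spirit of the polymorphic stream equations of Sattler and Balestrieri \cite{SB}, who simulate computation with list constructors, destructors and recursive calls. Combining the call stack with the position in a data structure is also the idea behind Reps's undecidability theorem for data-dependence analysis \cite{Reps}.

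\subparagraph*{Future work}
Our classification is complete for quantifier-free witnesses, but not for arbitrary ones. Proposition~\ref{prop:rej} collapses all witnesses to $\Omega$, which is not sound for witnesses containing quantifiers, and Theorem~\ref{thm:closed} excludes witnesses that occur inside one another. A small case that we leave open is the witness set consisting of the variables, $\bot=\forall X.X$ and $\bot\To\bot$.

\appendix

\section{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

Item (1) is proved by induction on derivations, renaming generalized variables when necessary. For adding assumptions we only need the witnesses to be closed under renaming, which holds in every $\FW$. For type substitution we need them to be closed under substitution of witnesses, which holds in the three systems considered.

The first statement of (2) follows from $\forall$I and $\forall$E. For the second, write $\Gamma\Vdash t:R$ for the condition on the right-hand side. It clearly implies $\Gamma\vdash t:R$, and by (1) it is stable under substitution of witnesses. We show by induction on a derivation of $\Gamma\vdash t:A$ that $\Gamma\Vdash t:R$ whenever $A\preceq R$.
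\begin{itemize}
\item For variables, abstractions and applications this is immediate.
\item For $\forall$E, note that $A[C/X]\preceq R$ implies $\forall X.A\preceq R$, because $C$ has no quantifier.
\item For $\forall$I, let the premise have type $\forall\vec X.R'$, with $\vec X$ fresh, and let $X$ be the generalized variable. The induction hypothesis gives $\Gamma\Vdash t:R'$. The body $R$ arises from $R'$ by a substitution for $X,\vec X$, and this substitution does not affect $\Gamma$.
\end{itemize}

For (3), it suffices by (2) to consider a redex $(\lambda x.t)u$ with a body $R$ as its type. Then $\lambda x.t:A\To B$ and $u:A$, with $B\preceq R$. Since arrows decompose uniquely, also in $\FO$, we get $t:B$ under $x:A$. By (1), $t[u/x]$ has type $B$, and hence type $R$.\qed

\section{Proof of Lemma~\ref{lem:machines}}\label{app:machines}

Register machines with increments and conditional decrements compute all partial recursive functions \cite{Minsky}. Since there are recursively inseparable r.e.\ sets, no algorithm separates the register machines that halt in $\acc$ from those that halt in $\rej$, when started with empty registers. It therefore suffices to translate each register machine effectively into a backward finite machine with the same outcome.

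Choose a prime $\pi_j$ for each register, and a prime $\pi$ larger than all of them. Represent the contents $(r_j)_j$ by any number $n=\pi^h\prod_j\pi_j^{r_j}$. Every instruction then takes the form
\begin{center}
if $c$ divides $n$, replace $n$ by $en/c$ and go to $p$; otherwise go to $p'$,
\end{center}
where $(c,e)=(1,\pi_j)$ for an increment and $(c,e)=(\pi_j,\pi)$ for a conditional decrement. In both cases $e\geq c$.

Our machine has the stack alphabet $\{1,\#\}$. It starts by setting its counter to $1$. Between simulated instructions, the counter holds $n$ and the stack is empty. An instruction is simulated as follows.
\begin{enumerate}
\item Push $\#$. While the counter is positive, decrement it and push $1$, keeping track of $n$ modulo $c$ in the state.
\item If the remainder is not zero, repeat ``pop $1$ and increment'' until $\#$ is popped. Then go to $p'$.
\item If the remainder is zero, repeat ``pop $c$ letters $1$ and increment $e$ times'' until $\#$ is popped. Then go to $p$. If $\#$ appears in the middle of a group, which never happens in the run, go to $\rej$.
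\end{enumerate}

Give each edge of the control graph as weight the change that it makes to $i+|s|$. An iteration of one of these loops has weight $0$ or $e-c$, and each pop of $\#$ on a cycle is matched by a push of $\#$. So every cycle has nonnegative weight. A path decomposes into cycles and a simple path. Hence, along any computation from any configuration, $i+|s|$ decreases by at most the number of states. It follows that only finitely many configurations can reach a given one.\qed

\end{document}
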